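\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Div}{div}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{remark}{Remark}

\title{\textbf{A short proof of the Schauder estimates\\
for degenerate stable Kolmogorov equations}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Marino's global Schauder estimates for a degenerate
$\alpha$-stable Ornstein--Uhlenbeck operator perturbed by a H\"older drift. We compare the
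underlying process, over one time step, with a proxy driven by the same noise, and we read
off a bound on the second differences of the solution. The proof of the estimates needs no
parametrix, Besov duality or frequency decomposition. The large jumps are placed in the flow
along which the drift is frozen, so the tails of the stable law play no role. As a result, the
estimates hold for all $\alpha\in(0,2)$ and all H\"older indices $\beta\in(0,1)$ with
$1<\alpha+\beta<2$, with no further restriction in the super-critical case. The same comparison
gives well-posedness.
\end{abstract}

{\small\textbf{MSC:} Primary: 35K65, 35R09, 35B45; Secondary: 60H30.}

\section{Introduction}

Let $T>0$ and $n,d\in\N$. This note concerns the Cauchy problem
\begin{equation}\label{eq:pde}
\begin{cases}
\partial_tu+\langle Ax+F(t,x),D_xu\rangle+L_\alpha u=-f&\text{on }[0,T]\times\R^{nd},\\
u(T,\cdot)=g&\text{on }\R^{nd}.
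\end{cases}
\end{equation}
The variable $x=(x_1,\dots,x_n)$ has $n$ blocks in $\R^d$, and $L_\alpha$ is a symmetric
$\alpha$-stable operator in $x_1$ alone. The noise passes from each block to the next through
the matrix $A$, given by
\begin{equation}\label{eq:A}
Ax=(0,\,A_{2,1}x_1,\,\dots,\,A_{n,n-1}x_{n-1}),\qquad A_{i,i-1}\in\R^{d\times d}.
\end{equation}
The $i$-th block of the drift $F$ is a possibly unbounded H\"older function of
$(x_i,\dots,x_n)$.

Marino \cite[Theorem 1]{Mar20} proved that, on the anisotropic H\"older scale attached to
\eqref{eq:pde}, a source of regularity $\beta$ and a terminal condition of regularity
$\alpha+\beta$ produce a solution of regularity $\alpha+\beta$. We give an elementary proof of
this theorem. It also removes the two extra conditions that \cite{Mar20} imposes when
$\alpha<1$.

\paragraph{Related Results.}
For second order operators, anisotropic Schauder estimates were proved by Lunardi \cite{Lun97}
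for linear drifts, and by Chaudru de Raynal, Honor\'e and Menozzi \cite{CHM21} for chains with
H\"older drifts. The proof in \cite{Mar20} adapts the forward parametrix of \cite{CHM21}. It
combines Schauder estimates for a frozen equation, Besov estimates for derivatives of the frozen
density, a change of freezing point, sensitivity bounds for H\"older flows, a rescaling and an
iteration in time. Hao, Wu and Zhang \cite{HWZ20} treat $n=2$ and $\alpha\in(1,2)$, with variable
kernels, by Littlewood--Paley theory and commutator estimates. Ornstein--Uhlenbeck operators with
more general L\'evy noise are studied in \cite{Mar21}. For kinetic equations with the linear
transport term, there are also proofs by blow-up \cite{IS21} and by Campanato's method
\cite{DY25,Loh23}. Porretta and Redaelli \cite{PR26} use coupling, in the form of doubling of
variables, to prove Lipschitz smoothing for chains with Lipschitz drift.

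For $n=1$ and $\alpha<1$, the estimates of Chaudru de Raynal, Menozzi and Priola \cite{CMP20}
cover general symmetric stable operators when $\beta<\alpha$. Li and Zhao \cite{LZ26} recently
reached all $\beta\in(1-\alpha,1)$, without symmetry, by a short argument based on a conic
Littlewood--Paley decomposition and a maximum principle. Their commutator bound uses the full
gradient of $u$, which is not available when $n\ge2$. To our knowledge, the full super-critical
range is new for the perturbed chain \eqref{eq:pde} with $n\ge2$.

\paragraph{Mathematical Outline.}
A solution of \eqref{eq:pde} need not be differentiable in $x_2,\dots,x_n$. If $F$ is frozen
along a flow $\theta$, Duhamel's formula therefore contains a distribution,
$\langle F-F(\theta),D_xu\rangle$. Much of \cite{Mar20} is spent on this term, and our proof never
forms it. We run the true process and the frozen one with the same noise for a time $r^\alpha$.
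The error made by freezing is then a small displacement of the \emph{argument} of $u$, and
H\"older continuity is enough to control it.

The other obstacle is that a stable law only has moments of order less than $\alpha$. We let the
flow $\theta$ perform all the jumps larger than $r$. The remaining noise is independent of
$\theta$ and produces a density in the Schwartz class. Together, the two observations bound the
second differences of $u$ at a scale $\lambda r$ by the data and a small multiple of the
H\"older seminorm of $u$, which can be absorbed.

Several ingredients are borrowed. Comparing a process with a one-step approximation that has a
smooth density is the method of Fournier and Printems \cite{FP10}. It was combined with finite
differences in \cite{DR14,DF13,Rom18} to prove the existence of densities. Freezing an unbounded
drift along its flow comes from Krylov and Priola \cite{KP10} and is central in
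\cite{CHM21,Mar20}. Second differences were used for stable-like operators by Bass \cite{Bas09}.
The comparison of two scales, followed by absorption, is in the tradition of Campanato and
Safonov. Cutting the jumps at the intrinsic scale is a standard way to estimate stable densities,
see \cite{HMP19,Mar20}. What we add is the use of the one-step comparison on the solution of the
backward equation, around a flow that carries the large jumps.

\paragraph{Organization of the paper.}
Section \ref{sec:setting} contains the assumptions and the statements. The Schauder estimates are
proved in Section \ref{sec:proof}, with the help of two classical lemmas whose short proofs are in
the Appendix. Section \ref{sec:existence} deals with well-posedness and Section \ref{sec:ext} with
weaker conditions on the drift. Neither is needed for the main theorem.

\section{Setting and Main Results}\label{sec:setting}

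\subsection{Operators and Noise}

Let $B\colon\R^d\to\R^{nd}$ be the embedding $Bz=(z,0,\dots,0)$, and let
\[
L_\alpha\phi(x)=\text{p.v.}\int_{\R^d}\bigl[\phi(x+Bz)-\phi(x)\bigr]\,\nu(dz).
\]
In polar coordinates $z=\ell\omega$, the L\'evy measure is
$\nu(dz)=\ell^{-1-\alpha}d\ell\,\mu(d\omega)$, where $\mu$ is a finite symmetric measure on
$\mathbb S^{d-1}$, possibly singular. We use two non-degeneracy conditions.
\begin{description}
\item[(ND)] For some $\eta\ge1$ and all $p\in\R^d$, we have
$\eta^{-1}|p|^\alpha\le\int(1-\cos(p\cdot z))\,\nu(dz)\le\eta|p|^\alpha$.
\item[(H)] The matrices $A_{2,1},\dots,A_{n,n-1}$ are invertible.
\end{description}
Averaging (\textbf{ND}) over unit vectors $p$ bounds the mass of $\mu$ in terms of
$\eta,\alpha,d$.

Let $Z$ be the symmetric stable process with L\'evy measure $\nu$. Write $Z=M+N$, where $N_s$ is
the sum of the jumps of size greater than $1$ up to time $s$. By the L\'evy--It\^o decomposition
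and symmetry, $M$ is a square integrable martingale independent of $N$. Set
\[
\Lambda_s:=\int_0^se^{(s-v)A}B\,dM_v,\qquad s\in[0,1].
\]
We write $\|\cdot\|_2$ for the norm of $L^2(\PP)$. It\^o's isometry shows that $\|\Lambda_s\|_2$ is
bounded on $[0,1]$.

\begin{lemma}[Density of the Small Jumps]\label{lem:density}
Under \textup{(\textbf{ND})} and \textup{(\textbf{H})}, $\Lambda_1$ has a density $q$ in the
Schwartz class. Each Schwartz seminorm of $q$ is bounded in terms of $n,d,\alpha,\eta,A$.
\end{lemma}

\subsection{Intrinsic Scales and H\"older Spaces}

Fix $\alpha\in(0,2)$ and $\beta\in(0,1)$ such that $\kappa:=\alpha+\beta\in(1,2)$. For $r>0$, put
\[
w_i:=1+\alpha(i-1),\qquad\delta_rx:=(r^{w_1}x_1,\dots,r^{w_n}x_n),\qquad
\rho(x):=\sum_{i=1}^n|x_i|^{1/w_i}.
\]
Then $\rho(\delta_rx)=r\rho(x)$, and $|x|\le\rho(x)$ whenever $\rho(x)\le1$. Since
$w_i=w_{i-1}+\alpha$,
\begin{equation}\label{eq:invariance}
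r^\alpha\delta_r^{-1}A\delta_r=A,\qquad r\delta_r^{-1}B=B.
\end{equation}

For $a\in(0,1]$, let $[\phi]_{a,i}$ be the supremum of $|\phi(x)-\phi(y)|/|x-y|^a$ over distinct
points that differ only in the $i$-th block. Note that $\kappa<w_i$ for $i\ge2$. The spaces
$C^\beta_{b,d}$ and $C^{\alpha+\beta}_{b,d}$ of \cite{Mar20} are defined by the norms
\begin{align*}
\|\phi\|_{C^\beta_{b,d}}&:=\|\phi\|_\infty+[\phi]_\beta,&
[\phi]_\beta&:=\sum_{i=1}^n[\phi]_{\beta/w_i,i},\\
\|\phi\|_{C^{\alpha+\beta}_{b,d}}&:=\|\phi\|_\infty+\|D_{x_1}\phi\|_\infty+[\phi]_\kappa,&
[\phi]_\kappa&:=[D_{x_1}\phi]_{\kappa-1,1}+\sum_{i=2}^n[\phi]_{\kappa/w_i,i}.
\end{align*}
For functions of $(t,x)$, all these quantities include a supremum over $t\in[0,T]$. We choose
representatives for which it equals the essential supremum. Changing one block at a time,
starting with the first, gives
\begin{equation}\label{eq:taylor}
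\begin{gathered}
|\phi(x+h)-\phi(x)|\le[\phi]_\beta\,\rho(h)^\beta,\\
|\phi(x+h)-\phi(x)-D_{x_1}\phi(x)\cdot h_1|\le[\phi]_\kappa\,\rho(h)^\kappa.
\end{gathered}
\end{equation}
In particular, the second difference $\Delta_h^2\phi(x):=\phi(x+h)+\phi(x-h)-2\phi(x)$ satisfies
$|\Delta^2_h\phi|\le2[\phi]_\kappa\rho(h)^\kappa$. The converse is Zygmund's classical
characterization, applied in each block.

\begin{lemma}[Second Differences]\label{lem:zygmund}
There is $C=C(n,\alpha,\beta)$ such that, for every $\phi\in C^2_b(\R^{nd})$,
\[
[\phi]_\kappa\le C\sup_{k\ne0}\rho(k)^{-\kappa}\|\Delta_k^2\phi\|_\infty.
\]
\end{lemma}

\subsection{Assumptions and Main Results}

Set $\gamma_1:=0$, $\gamma_i:=w_i-\alpha$ for $i\ge2$, and
$b_{ij}:=\min\{1,(\gamma_i+\beta)/w_j\}$ for $i\le j$. By assumption (\textbf{A}) we mean the
following three conditions on the Borel data $(F,f,g)$.
\begin{description}
\item[(S)] (\textbf{ND}) and (\textbf{H}) hold, and $F_i$ depends only on $(t,x_i,\dots,x_n)$.
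\item[(P)] $\alpha\in(0,2)$, $\beta\in(0,1)$ and $1<\alpha+\beta<2$.
\item[(R)] $f\in L^\infty(0,T;C^\beta_{b,d})$, $g\in C^{\alpha+\beta}_{b,d}$,
$F(\cdot,0)\in L^1(0,T)$, and
\[
\|F\|_H:=\sup_{t}\max_i\sum_{j=i}^n[F_i(t,\cdot)]_{b_{ij},j}<\infty.
\]
\end{description}

\begin{remark}[About the Assumptions]
When $\alpha<1$, Marino also requires $\beta<\alpha$ and $1-\alpha<(\alpha-\beta)/w_n$. This
forces $\alpha>\sqrt3-1$ for $n=2$, and $\alpha\to1$ as $n\to\infty$. We need neither condition.
Whenever $\beta<\alpha$, and so in all the cases of \cite{Mar20}, we have
$b_{ij}=(\gamma_i+\beta)/w_j<1$. Then $\|F\|_H$ is exactly the quantity
$\max_i\|F_i\|_{L^\infty(C_d^{\gamma_i+\beta})}$ used there. The integrability of $F(\cdot,0)$ is
implicit in \cite{Mar20}, where the flow of $Ax+F$ is used. It plays no part in the proof of
Theorem \ref{thm:schauder}.
\end{remark}

We call data satisfying (\textbf{A}) \emph{regular} if they are continuous and have bounded
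continuous spatial derivatives of orders one and two. A \emph{classical solution} is a function
$u\in C^{1,2}([0,T]\times\R^{nd})$, with $u$, $D_xu$ and $D_x^2u$ bounded, that satisfies
\eqref{eq:pde} pointwise.

\begin{definition}\label{def:mild}
An \emph{approximating sequence} is a sequence of classical solutions $u_m$, with regular data
$(F_m,f_m,g_m)$, such that
\begin{itemize}
\item[(i)] the upper limits of $\|F_m\|_H$, $\|f_m\|_{L^\infty(C^\beta_{b,d})}$ and
$\|g_m\|_{C^{\alpha+\beta}_{b,d}}$ do not exceed the corresponding quantities for $F$, $f$
and $g$;
\item[(ii)] for every $x$, $g_m(x)\to g(x)$ and
$\int_0^T\bigl(|F_m-F|+|f_m-f|\bigr)(t,x)\,dt\to0$.
\end{itemize}
A \emph{mild solution} of \eqref{eq:pde} is a pointwise limit of an approximating sequence.
\end{definition}

\begin{remark}[About the Definition]
In \cite[Definition 1]{Mar20}, the smooth data converge in the norms of (\textbf{R}) and $u_m$
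converges in $L^\infty(C^{\alpha+\beta}_{b,d})$. Such data satisfy (i), which is all that the proof
of Theorem \ref{thm:schauder} uses. They also satisfy (ii) once a suitable smooth function of time
is added to $F_m$, a change that $\|\cdot\|_H$ does not see. So every solution obtained in that way
is covered here. We weaken the convergence because smooth functions are not dense in H\"older
spaces. For general data there is no norm-convergent sequence, while mollification always gives
(i) and (ii).
\end{remark}

\begin{theorem}[Schauder Estimates]\label{thm:schauder}
Assume \textup{(\textbf{A})}. Every mild solution $u$ of \eqref{eq:pde} satisfies
\begin{equation}\label{eq:schauder}
\|u\|_{L^\infty(C^{\alpha+\beta}_{b,d})}\le
C(1+T)\Bigl(\|f\|_{L^\infty(C^\beta_{b,d})}+\|g\|_{C^{\alpha+\beta}_{b,d}}\Bigr),
\end{equation}
where $C$ depends only on $n,d,\alpha,\beta,\eta,A$ and an upper bound for $\|F\|_H$.
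\end{theorem}

\begin{theorem}[Well-posedness]\label{thm:wp}
Assume \textup{(\textbf{A})}. Problem \eqref{eq:pde} has exactly one mild solution. It is also a
weak solution, in the sense of \eqref{eq:weak} below.
\end{theorem}

\section{Proof through Coupling}\label{sec:proof}

Until the last paragraph of this section, the data are regular and $u$ is a classical solution. In
particular, $[u]_\kappa<\infty$. Constants $C$ depend only on the quantities listed in
Theorem \ref{thm:schauder}. Since $F$ is Lipschitz in space, the equation
\begin{equation}\label{eq:sde}
dX_v=\bigl[AX_v+F(v,X_v)\bigr]dv+B\,dZ_v,\qquad X_t=x,
\end{equation}
has a unique solution, path by path. It\^o's formula gives
\begin{equation}\label{eq:ito}
u(t,x)=\E\Bigl[u(s,X_s)+\int_t^sf(v,X_v)\,dv\Bigr],\qquad t\le s\le T.
\end{equation}
Indeed, $u$ is bounded and Lipschitz in space, so the compensated jump integral is a square
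integrable martingale. Taking $s=T$, we get
\begin{equation}\label{eq:sup}
\|u\|_\infty\le\|g\|_\infty+T\|f\|_\infty.
\end{equation}

\subsection{Frozen Flow}

Fix $(t,x)$ and a scale $r\in(0,1]$. We make one time step of length $r^\alpha$, stopping at $T$ if
necessary. Accordingly, put
\[
t_s:=t+r^\alpha s\quad\text{for }0\le s\le\sigma,\qquad\sigma:=\min\{1,(T-t)/r^\alpha\}.
\]
For $h\in\R^{nd}$ with $|h|\le1$, define $X^h$ and $\theta$ on $[0,\sigma]$ by
\begin{align}
X^h_s&=x+\delta_rh+r^\alpha\int_0^s\bigl[AX^h_v+F(t_v,X^h_v)\bigr]dv+rBZ_s,\label{eq:X}\\
\theta_s&=x+r^\alpha\int_0^s\bigl[A\theta_v+F(t_v,\theta_v)\bigr]dv+rBN_s.\label{eq:theta}
\end{align}
The flow $\theta$ does not depend on $h$. It is a measurable function of $N$, so it is independent
of $\Lambda$. The processes $(rZ_s)_s$ and $(Z_{r^\alpha s})_s$ have the same law, so
\eqref{eq:ito} becomes
\begin{equation}\label{eq:step}
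u(t,x+\delta_rh)=\E\Bigl[u(t_\sigma,X^h_\sigma)+r^\alpha\int_0^\sigma f(t_s,X^h_s)\,ds\Bigr].
\end{equation}
Our proxy for $X^h_s$ is $\theta_s+\delta_r(e^{sA}h+\Lambda_s)$. We need one fact about its
smoothing effect.

\begin{lemma}[Smoothing Effect]\label{lem:smoothing}
For all $\phi\in C^{\alpha+\beta}_{b,d}$ and $z,k\in\R^{nd}$,
\[
\bigl|\E\,\Delta^2_{\delta_rk}\phi(z+\delta_r\Lambda_1)\bigr|\le Cr^\kappa[\phi]_\kappa|k|^2.
\]
\end{lemma}

\begin{proof}
The left-hand side is $|\Delta_k^2V(0)|$, where $V(k):=\int\phi(z+\delta_ry)\,q(y-k)\,dy$. With
$z'=z+\delta_rk$, we have
\[
D^2V(k)=\int\bigl[\phi(z'+\delta_ry)-\phi(z')-rD_{x_1}\phi(z')\cdot y_1\bigr]D^2q(y)\,dy,
\]
because the integral of $D^2q$ against an affine function vanishes. By \eqref{eq:taylor} and
Lemma \ref{lem:density},
$\|D^2V\|_\infty\le r^\kappa[\phi]_\kappa\int\rho(y)^\kappa|D^2q(y)|\,dy\le Cr^\kappa[\phi]_\kappa$.
\end{proof}

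\subsection{Comparison with the Proxy}

Let $\eps:=\min\{\beta,\kappa-1\}>0$. The H\"older regularity of $F$ enters only through the next
lemma.

\begin{lemma}[Scaling of the Drift]\label{lem:drift}
The function $G(s,z,y):=r^\alpha\delta_r^{-1}\bigl[F(s,z+\delta_ry)-F(s,z)\bigr]$ and its first
block $G_1$ satisfy
\[
|G(s,z,y)|\le Cr^\eps(1+|y|),\qquad|G_1(s,z,y)|\le Cr^{\kappa-1}(1+|y|).
\]
\end{lemma}

\begin{proof}
By (\textbf{S}) and (\textbf{R}),
$|G_i|\le\|F\|_H\max_{j\ge i}r^{\alpha-w_i+w_jb_{ij}}|y_j|^{b_{ij}}$, and
$|y_j|^{b_{ij}}\le1+|y|$. For $i=1$ the exponent of $r$ is $\kappa-1$. For $i\ge2$ it is
$\min\{\alpha+w_j-w_i,\beta\}$, which is at least $\eps$ because $\alpha>\kappa-1$.
\end{proof}

\begin{lemma}[Coupling]\label{lem:coupling}
Define $Y$ and $R$ by $X^h_s=\theta_s+\delta_rY_s$ and $Y_s=e^{sA}h+\Lambda_s+R_s$. For
$s\le\sigma$,
\[
\|Y_s\|_2\le C,\qquad\|R_s\|_2\le Cr^\eps,\qquad\|(R_s)_1\|_2\le Cr^{\kappa-1}.
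\]
\end{lemma}

\begin{proof}
Subtract \eqref{eq:theta} from \eqref{eq:X}. The large jumps cancel, and \eqref{eq:invariance} gives
\[
Y_s=h+\int_0^s\bigl[AY_v+G(t_v,\theta_v,Y_v)\bigr]dv+BM_s.
\]
By variation of constants,
\begin{equation}\label{eq:R}
R_s=\int_0^se^{(s-v)A}G(t_v,\theta_v,Y_v)\,dv,\qquad
(R_s)_1=\int_0^sG_1(t_v,\theta_v,Y_v)\,dv,
\end{equation}
where the second identity holds because the first block row of $A$ is zero. Lemma \ref{lem:drift}
now yields $|Y_s|\le C+|\Lambda_s|+C\int_0^s|Y_v|\,dv$. By Gr\"onwall's lemma,
$|Y_s|\le C(1+|\Lambda_s|+\int_0^s|\Lambda_v|\,dv)$, and so $\|Y_s\|_2\le C$. The other two bounds
follow from \eqref{eq:R} and Lemma \ref{lem:drift}.
\end{proof}

\begin{prop}[A Priori Estimate]\label{prop:apriori}
For all $(t,x)$, all $r\in(0,1]$ and all $|h|\le1$,
\[
|\Delta^2_{\delta_rh}u(t,x)|\le
Cr^\kappa\Bigl([f]_\beta+[g]_\kappa+\|D_{x_1}u\|_\infty
+\bigl(|h|^2+r^{\eps/w_n}\bigr)[u]_\kappa\Bigr).
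\]
\end{prop}

\begin{proof}
For a random vector $W$ and $0<p\le2$, the inequalities of Jensen and Minkowski give
$\E\rho(W)^p\le\bigl(\sum_i\|W\|_2^{1/w_i}\bigr)^p$. Thus $\E\rho(Y_s)^\beta\le C$ and
$\E\rho(R_\sigma)^\kappa\le Cr^{\eps/w_n}$ by Lemma \ref{lem:coupling}. Using \eqref{eq:taylor}, we
obtain
\[
r^\alpha\,\E|f(t_s,X^h_s)-f(t_s,\theta_s)|\le r^\kappa[f]_\beta\,\E\rho(Y_s)^\beta
\le Cr^\kappa[f]_\beta
\]
and
\begin{align*}
\E\bigl|u(t_\sigma,X^h_\sigma)-u(t_\sigma,X^h_\sigma-\delta_rR_\sigma)\bigr|
&\le r\|D_{x_1}u\|_\infty\E|(R_\sigma)_1|+r^\kappa[u]_\kappa\,\E\rho(R_\sigma)^\kappa\\
&\le Cr^\kappa\bigl(\|D_{x_1}u\|_\infty+r^{\eps/w_n}[u]_\kappa\bigr).
\end{align*}
Up to these two errors, \eqref{eq:step} says that $u(t,x+\delta_rh)$ equals
\[
\E\,u\bigl(t_\sigma,\theta_\sigma+\delta_r\Lambda_\sigma+\delta_re^{\sigma A}h\bigr)
+r^\alpha\,\E\int_0^\sigma f(t_s,\theta_s)\,ds.
\]
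Apply this with $h$, $-h$ and $0$, and form the second difference. The integral of $f$ does not
depend on $h$ and drops out. It remains to bound
\[
I:=\E\,\Delta^2_{\delta_rk}u(t_\sigma,\theta_\sigma+\delta_r\Lambda_\sigma),
\qquad k:=e^{\sigma A}h.
\]
If $\sigma=1$, we condition on $\theta_1$, which is independent of $\Lambda_1$.
Lemma \ref{lem:smoothing} then gives $|I|\le Cr^\kappa[u]_\kappa|h|^2$. If $\sigma<1$, then
$u(t_\sigma,\cdot)=g$, and $|I|\le2[g]_\kappa r^\kappa\rho(k)^\kappa\le Cr^\kappa[g]_\kappa$.
\end{proof}

\subsection{Conclusion of Proof}

\begin{proof}[Proof of Theorem \ref{thm:schauder}]
Let $\lambda,r_0\in(0,1)$, to be chosen below, and let $k\ne0$. If $\rho(k)\le\lambda r_0$, apply
Proposition \ref{prop:apriori} with $r=\rho(k)/\lambda\le r_0$ and $h=\delta_r^{-1}k$. Here
$|h|\le\rho(h)=\lambda$. If $\rho(k)>\lambda r_0$, use $|\Delta^2_ku|\le4\|u\|_\infty$. By
Lemma \ref{lem:zygmund},
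\[
[u]_\kappa\le C\lambda^{-\kappa}\Bigl([f]_\beta+[g]_\kappa+\|D_{x_1}u\|_\infty
+\bigl(\lambda^2+r_0^{\eps/w_n}\bigr)[u]_\kappa+r_0^{-\kappa}\|u\|_\infty\Bigr).
\]
Increments of length $r_0$ in the first block give, by \eqref{eq:taylor},
\begin{equation}\label{eq:interp}
\|D_{x_1}u\|_\infty\le2r_0^{-1}\|u\|_\infty+r_0^{\kappa-1}[u]_\kappa.
\end{equation}
Since $\kappa-1\ge\eps/w_n$, there is a constant $C_*$, independent of $\lambda$ and $r_0$, such that
\[
[u]_\kappa\le C_*\bigl(\lambda^{2-\kappa}+\lambda^{-\kappa}r_0^{\eps/w_n}\bigr)[u]_\kappa
+C_*\lambda^{-\kappa}\bigl([f]_\beta+[g]_\kappa+r_0^{-\kappa}\|u\|_\infty\bigr).
\]
As $\kappa<2$, we can choose $\lambda$ with $C_*\lambda^{2-\kappa}\le1/4$, and then $r_0$ with
$C_*\lambda^{-\kappa}r_0^{\eps/w_n}\le1/4$. Since $[u]_\kappa$ is finite, it follows that
\[
[u]_\kappa\le C\bigl([f]_\beta+[g]_\kappa+\|u\|_\infty\bigr).
\]
Together with \eqref{eq:sup} and \eqref{eq:interp}, this proves \eqref{eq:schauder} for classical
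solutions with regular data.

Finally, let $u$ be the pointwise limit of an approximating sequence $(u_m)$. By (i), the $u_m$
satisfy \eqref{eq:schauder} for large $m$ with a common constant, determined by the bound
$\|F_m\|_H\le\|F\|_H+1$. The Arzel\`a--Ascoli theorem in the variable $x_1$ shows that $D_{x_1}u$
exists and is the pointwise limit of $D_{x_1}u_m$. Every difference quotient in the norm therefore
passes to the limit, and (i) gives \eqref{eq:schauder} for $u$.
\end{proof}

\section{Existence and Uniqueness}\label{sec:existence}

We now prove Theorem \ref{thm:wp}. In this section, constants may also depend on $T$ and on uniform
bounds for the approximating data.

Approximating sequences exist. Truncate each coordinate of $F$ at $\pm m$, extend $F$ and $f$ by
zero outside $[0,T]$, and mollify $F,f,g$ in all their variables at scale $1/m$. These operations
do not increase the norms in (i), and (ii) holds. For the resulting data, it is standard that
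\begin{equation}\label{eq:fk}
u_m(t,x):=\E\Bigl[g_m(X^m_T)+\int_t^Tf_m(s,X^m_s)\,ds\Bigr]
\end{equation}
is a classical solution, where $X^m$ solves \eqref{eq:sde} with drift $F_m$. Indeed, for each path
of $Z$ the process $X^m-BZ$ solves an ordinary differential equation, and its first two derivatives
in $x$ have deterministic bounds. As $Z$ has no fixed jump time, $u_m$, $D_xu_m$ and $D_x^2u_m$ are
bounded and jointly continuous. The process $e^{-sA}X^m_s$ solves an equation with bounded
continuous coefficients. The Markov property and It\^o's formula then give the backward equation
for $u_m(t,e^{tA}x)$, which is equivalent to \eqref{eq:pde}.

For any approximating sequence, the data are equicontinuous in space by (i). Hence (ii) improves to
\begin{equation}\label{eq:local}
\sup_K|g_m-g|+\int_0^T\sup_K\bigl(|F_m-F|+|f_m-f|\bigr)(t,\cdot)\,dt\longrightarrow0
\quad\text{for every compact }K.
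\end{equation}

\begin{prop}\label{prop:cauchy}
Every approximating sequence converges pointwise.
\end{prop}

This proves that a mild solution exists. It also proves uniqueness, since two approximating
sequences can be merged into one by alternating their terms.

\begin{proof}
For $t=T$ the claim is part of (ii). Fix $(t,x)$ with $t<T$, and let all the processes $X^l$ start
from $(t,x)$ and be driven by the same $Z$. Formula \eqref{eq:fk} holds by \eqref{eq:ito}. We have
$|F_l(s,y)|\le|F_l(s,0)|+C(1+|y|)$. By (ii) and Gr\"onwall's lemma, all the paths $X^l$ stay in one
ball of finite random radius. So \eqref{eq:local} gives, almost surely as $m,l\to\infty$,
\[
e_{m,l}:=|g_m-g_l|(X^l_T)+\int_t^T\bigl(|F_m-F_l|+|f_m-f_l|\bigr)(s,X^l_s)\,ds\longrightarrow0.
\]
Divide $[t,T]$ into $J$ intervals of equal length $r^\alpha\le1$, and let $[a,b]$ be one of them.
Let $\bar X$ solve the equation with drift $F_m$ on $[a,b]$, with the same noise and with
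$\bar X_a=X^l_a$. The noise cancels in $Y_s:=\delta_r^{-1}(\bar X-X^l)_{a+r^\alpha s}$, so that
\[
Y_s=\int_0^s\bigl[AY_v+G(a+r^\alpha v,X^l_{a+r^\alpha v},Y_v)+W_v\bigr]dv,\qquad
\int_0^1|W_v|\,dv\le r^{-w_n}e_{m,l}.
\]
Here $G$ is built from $F_m$ as in Lemma \ref{lem:drift}, and $W$ is the contribution of $F_m-F_l$.
On the event $\{e_{m,l}\le r^{w_n+1}\}$, that lemma and Gr\"onwall's give $|Y_s|\le C$, and then
$|(Y_s)_1|\le Cr^{\kappa-1}$. On this event, \eqref{eq:taylor} and the uniform Schauder estimates
for $u_m$ yield
\[
|u_m(b,\bar X_b)-u_m(b,X^l_b)|+\int_a^b|f_m(s,\bar X_s)-f_m(s,X^l_s)|\,ds\le Cr^\kappa.
\]
Outside it, the left-hand side is at most $C$. Applying \eqref{eq:ito} to $u_m$ and $\bar X$,
conditionally on $X^l_a$, we get
\[
\Bigl|\E\Bigl[u_m(a,X^l_a)-u_m(b,X^l_b)-\int_a^bf_m(s,X^l_s)\,ds\Bigr]\Bigr|
\le Cr^\kappa+C\,\PP(e_{m,l}>r^{w_n+1}).
\]
Sum over the $J$ intervals and compare with \eqref{eq:fk} for $u_l$:
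\[
|u_m-u_l|(t,x)\le CJr^\kappa+CJ\,\PP(e_{m,l}>r^{w_n+1})+\E\min\{C,e_{m,l}\}.
\]
Hence $\limsup_{m,l}|u_m-u_l|(t,x)\le CJr^\kappa\le CTr^\beta$. Now let $J\to\infty$.
\end{proof}

\paragraph{From Mild to Weak Solutions.}
As in \cite{Mar20}, a function $u\in L^\infty(C^{\alpha+\beta}_{b,d})$ is a \emph{weak solution} if,
for all $\varphi\in C_c^\infty((0,T]\times\R^{nd})$,
\begin{equation}\label{eq:weak}
\int_0^T\!\!\int u\,\bigl(-\partial_t\varphi+L_\alpha\varphi-\Div[(Ax+F)\varphi]\bigr)\,dx\,dt
+\int g\,\varphi(T,\cdot)\,dx=-\int_0^T\!\!\int f\varphi\,dx\,dt.
\end{equation}
Each $u_m$ satisfies this identity with its own data. As $L_\alpha\varphi$ is integrable, all the
terms without $F$ pass to the limit. The terms $\int u\,\Div_{x_i}(F_i\varphi)\,dx$ are pairings of
Young type, which we now define and show to converge.

For $0<s<1$ and $v$ on $\R^{nd}$, let
\[
\|v\|_{s,i}^2:=\int|\xi_i|^{2s}|\hat v(\xi)|^2d\xi
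=c\int_{\R^d}\|\tau^i_zv-v\|^2_{L^2}\,\frac{dz}{|z|^{d+2s}},
\]
where $\tau^i_z$ translates the $i$-th block by $z$. If $v$ is supported in a fixed compact set, then
$\|\tau_z^iv-v\|_{L^2}\le C\min\{\|v\|_\infty,[v]_{a,i}|z|^a\}$. Therefore
\begin{equation}\label{eq:sobolev}
\|v\|_{s,i}\le C\|v\|_\infty^{1-s/a}[v]_{a,i}^{s/a}\qquad\text{for }s<a\le1.
\end{equation}
In the variable $x_i$, the functions $u$ and $u_m$ are uniformly H\"older of order
$a_i:=\min\{1,\kappa/w_i\}$. We have $a_i+b_{ii}>1$: either one of the two numbers is $1$, or their
sum is $1+2\beta/w_i$. Choose $s\in(1-b_{ii},a_i)$ and a cut-off $\chi\in C_c^\infty(\R^{nd})$ equal
to $1$ near the spatial support of $\varphi$. Plancherel's formula defines the pairing and gives
\[
\Bigl|\int u\,\Div_{x_i}(F_i\varphi)\,dx\Bigr|\le C\|\chi u\|_{s,i}\|F_i\varphi\|_{1-s,i}.
\]
The pairing is the limit of ordinary integrals under mollification, so it does not depend on $s$
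or $\chi$.

For each $t$, $u_m(t,\cdot)\to u(t,\cdot)$ locally uniformly, by equicontinuity. By
\eqref{eq:sobolev}, $\|\chi(u_m-u)\|_{s,i}\to0$ for each $t$, with a bound independent of $t$
and $m$. By \eqref{eq:sobolev} and \eqref{eq:local}, $\|F_i\varphi\|_{1-s,i}$ is integrable in time
and $\|(F_m-F)_i\varphi\|_{1-s,i}\to0$ in $L^1(0,T)$. So the remaining terms converge too. This
completes the proof of Theorem \ref{thm:wp}.\qed

\section{Extensions}\label{sec:ext}

The proofs need less from the drift than (\textbf{R}) provides. Keep $b_{1j}=\beta/w_j$, and for
$2\le i\le j$ choose any $b_{ij}\in(\gamma_i/w_j,1]$. Redefine $\|F\|_H$ as the least constant $K$
such that
\begin{equation}\label{eq:weaker}
|F_i(t,x)-F_i(t,y)|\le K\sum_{j=i}^n\bigl(|x_j-y_j|^{b_{ij}}+|x_j-y_j|\bigr)
\qquad\text{for all }i,t,x,y.
\end{equation}

\begin{prop}
Theorems \ref{thm:schauder} and \ref{thm:wp} remain true with this definition of $\|F\|_H$. The
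constant in \eqref{eq:schauder} then also depends on the $b_{ij}$.
\end{prop}

\begin{proof}
In Lemma \ref{lem:drift}, the exponents $\alpha-w_i+w_jb_{ij}$ are still positive, and equal to
$\kappa-1$ for $i=1$. The Lipschitz terms give exponents $\alpha-w_i+w_j\ge\alpha>\kappa-1$. So the
lemma holds with $\eps$ the least of these numbers, and Section \ref{sec:proof} is unchanged.
Section \ref{sec:existence} also uses linear growth, local H\"older bounds, and stability under
truncation and mollification, all of which follow from \eqref{eq:weaker}. Lastly,
$a_i+b_{ii}>(\kappa+\gamma_i)/w_i>1$ for $i\ge2$.
\end{proof}

Thus the regularity required of $F_2,\dots,F_n$ does not have to increase with $\beta$. Condition
\eqref{eq:weaker} covers drifts that are only uniformly locally H\"older, as one sees by cutting a
segment into short pieces. It also allows arbitrary blocks on and above the diagonal of $A$, which
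can be moved into $F$. These last two extensions are outlined in \cite[Section 7]{Mar20}. That
section also discusses drifts that are non-linear in $x_{i-1}$ and variable jump coefficients,
which we do not treat.

\appendix
\section{Appendix}

\subsection{Density of the Small Jumps}

The following Fourier argument is classical; compare \cite{PZ09,HMP19}.

\begin{proof}[Proof of Lemma \ref{lem:density}]
The characteristic function of $\Lambda_1$ is $e^{-\Phi}$, where
\[
\Phi(\xi)=\int_0^1\!\!\int_{|z|\le1}\bigl(1-\cos\langle\xi,e^{vA}Bz\rangle\bigr)\,\nu(dz)\,dv.
\]
Since $\int_{|z|\le1}|z|^2\nu(dz)<\infty$, the function $\Phi$ is smooth, $|D\Phi(\xi)|\le C|\xi|$,
and each higher derivative is bounded. By (\textbf{ND}),
\[
\Phi(\xi)\ge\eta^{-1}\int_0^1|B^*e^{vA^*}\xi|^\alpha\,dv-2\nu(\{|z|>1\}).
\]
By \eqref{eq:A},
\[
B^*e^{vA^*}\xi=\xi_1+\sum_{i=2}^n\frac{v^{i-1}}{(i-1)!}\,(A_{i,i-1}\cdots A_{2,1})^*\xi_i.
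\]
By (\textbf{H}), this polynomial in $v$ vanishes identically only if $\xi=0$. Homogeneity and the
compactness of the unit sphere then give $\Phi(\xi)\ge c|\xi|^\alpha-C$ with $c>0$. Hence
$e^{-\Phi}$ is a Schwartz function, and so is its inverse Fourier transform $q$. All the bounds
depend only on $n,d,\alpha,\eta,A$.
\end{proof}

\subsection{Second Differences}

\begin{proof}[Proof of Lemma \ref{lem:zygmund}]
Let $S$ be the supremum in the statement, and put
$Q(x,k):=\phi(x+k)-\phi(x)-D_{x_1}\phi(x)\cdot k_1$. Fix $i$ and let $a=\kappa/w_i$. Thus
$a\in(1,2)$ if $i=1$, and $a\in(0,1)$ otherwise. Let $m_i$ be the supremum of $|Q(x,k)|/|k|^a$ over
all $x$ and all $k\ne0$ supported in the $i$-th block. It is finite because $\phi\in C^2_b$. The
identity
\[
Q(x,2k)-2Q(x,k)=\Delta_k^2\phi(x+k)
\]
gives $|2^a-2|\,m_i\le S$. For $i\ge2$ this is the required bound, since $m_i=[\phi]_{a,i}$. For
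$k,l$ supported in the first block with $|l|=|k|$, we have
\[
\bigl|(D_{x_1}\phi(x+k)-D_{x_1}\phi(x))\cdot l_1\bigr|
=|Q(x,k+l)-Q(x,k)-Q(x+k,l)|\le6m_1|k|^\kappa.
\]
Hence $[D_{x_1}\phi]_{\kappa-1,1}\le6m_1\le CS$.
\end{proof}

\end{document}
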